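\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}
\title{A short proof that two separating, reducing slopes have distance at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Qiu and Li proved that if 2-handle additions along two
separating slopes on a boundary component of a simple 3-manifold both
give reducible manifolds, then the slopes have distance at most 4. We
give a short proof. When the distance is larger, every vertex of one
intersection graph lies on a special cycle of length one or two, and
an innermost such cycle gives an inessential arc or a M\"obius band.
Neither parity rules nor Scharlemann cycle lemmas are needed.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact, connected, orientable 3-manifold which
is \emph{simple}: it has no essential sphere, disk, annulus or torus.
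We fix a component $F$ of $\partial M$ of genus at least two. Isotopy
classes of essential simple closed curves on $F$ are called
\emph{slopes}, and the geometric intersection number
$\Delta(\alpha,\beta)$ of two slopes is their \emph{distance}. Adding
a 2-handle to $M$ along a slope $\alpha$ gives a manifold $M(\alpha)$.
We call $\alpha$ \emph{reducing} when $M(\alpha)$ is reducible.

For separating, reducing slopes $\alpha$ and $\beta$ on $F$, three
bounds are known.

(1) Zhang, Qiu and Li [ZQL] obtained $\Delta(\alpha,\beta)\leq 4$.
They establish parity rules, sort families of parallel edges into six
types, and exclude the types with the help of Wu's lemmas on S-cycles
and extended S-cycles [W].

(2) Qiu and Zhang [QZ] lowered the bound to 2.

(3) Guo [G] recently obtained $\Delta(\alpha,\beta)=0$. His proof
starts from (2) and excludes distance 2 by a sutured manifold theorem
of Taylor.

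The purpose of this note is to give a simpler proof of (1).

\vskip 3mm
{\bf Theorem 1.} \ Any two separating, reducing slopes $\alpha$ and
$\beta$ on $F$ satisfy $\Delta(\alpha,\beta)\leq 4$.
\vskip 3mm

Call a properly embedded surface in $M$ \emph{essential} if it is
connected, orientable, incompressible and $\partial$-incompressible,
and has nonempty boundary and negative Euler characteristic. Theorem 1
will follow from an inequality in which only one of the two surfaces
has to be planar.

\vskip 3mm
{\bf Theorem 2.} \ Let $\beta$ be a separating slope on $F$, and
suppose that $M$ contains an essential planar surface $Q$ all of whose
boundary curves have slope $\beta$. If $P$ is an essential surface in
$M$, and $n$ is the geometric intersection number of $\partial P$ with
$\beta$, then $n\leq -6\chi(P)$.
\vskip 3mm

{\bf Comments on the proof.}

{\bf 1.} \ Beyond standard cut-and-paste facts, we quote one result,
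Lemma 2.1 below, due to Scharlemann and Wu. It serves only to dispose
of $\partial$-reducible handle additions, as it does in [ZQL] and [G].
The proof of Theorem 2 does not use it. We do not recover the sharper
bounds (2) and (3).

{\bf 2.} \ Intersection graphs of planar surfaces go back to Gordon
and Litherland [GL]. Our labels are the Type B labels of [ZQL], read
directly from an orientation of $P$, and the count of edges with a
given label also comes from [ZQL]. Lemma 2.2 is the standard argument
of [SW] and [ZQL]. Lemma 3.2 is a version of the fact that two edges
cannot be parallel in both graphs [SW, Lemma 2.1].

{\bf 3.} \ Innermost cycles of length two are used in [ZQL, Lemma 5.2
and Claim 3], where all the cycles come from a single long family of
parallel edges. The simplification here is to let each vertex take its
cycle from its own family, however short, and to run one innermost
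argument on all these cycles and all loops together. It is then
unnecessary to classify the families or to compare them.

\section{Labeled graph}

{\bf Lemma 2.1} ([SW, Corollary 4.4]){\bf .} \ Let $\alpha$ and
$\beta$ be separating slopes on $F$. If $M(\alpha)$ is reducible and
$M(\beta)$ is $\partial$-reducible, then $\Delta(\alpha,\beta)=0$.
\hfill$\Box$\vskip 5mm

{\bf Lemma 2.2.} \ Let $\alpha$ be a separating slope on $F$ with
$M(\alpha)$ reducible and $\partial$-irreducible. Then $M$ contains an
essential planar surface all of whose boundary curves have slope
$\alpha$.

{\bf Proof.} \ Among the reducing spheres of $M(\alpha)$ that meet the
2-handle in disks parallel to its core, let $\hat P$ have the least
number $p$ of such disks. Put $P=\hat P\cap M$. Since $M$ is
irreducible and $\partial$-irreducible, $p\geq 2$. Compressing $P$
would split $\hat P$ into two spheres with fewer disks, at least one
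of them reducing. So $P$ is incompressible.

Suppose that $E$ is a $\partial$-compressing disk, with
$\partial E=e\cup b$, where $e\subset P$ and $b\subset F$. The curves
$\partial P$ cut $F$ into annuli and two end pieces, each end piece
having a single boundary curve. As $P$ is incompressible, $b$ is an
essential arc in the piece containing it. If this piece is an annulus,
then $E$ guides an isotopy of $\hat P$ which lowers $p$ by two, a
contradiction.

So $b$ lies in an end piece $F'$. Shorten the 2-handle so that the
disk $D\subset\hat P$ bounded by $\partial F'$ is one of its ends.
Then $F'\cup D$ is a component of $\partial M(\alpha)$. The arc $e$
cuts the disk $\hat P-{\rm int}\,D$ in two, and either half together
with $E$ is a disk bounded by $b$ and an arc of $\partial F'$. This
curve is essential in $F'\cup D$, because $b$ is essential in $F'$.
Thus $M(\alpha)$ is $\partial$-reducible, again a contradiction.

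Hence $P$ is $\partial$-incompressible. Since $M$ has no essential
annulus, $p\geq3$, and so $\chi(P)<0$. \hfill$\Box$\vskip 5mm

From now until the end of the proof of Theorem 2, let $P$, $Q$,
$\beta$ and $n$ be as in that theorem. Make $P$ and $Q$ transverse,
with $\partial P$ and $\partial Q$ meeting minimally. Then no arc of
$\partial P$ cobounds a disk in $\partial M$ with an arc of
$\partial Q$. Since $M$ is irreducible and both surfaces are
incompressible, we may also arrange that no circle of $P\cap Q$ bounds
a disk in either surface. The arcs of $P\cap Q$ are called
\emph{edges}.

\vskip 3mm
{\bf Lemma 2.3.} \ Every edge is essential in both $P$ and $Q$.

{\bf Proof.} \ If some edge is inessential in $Q$, an outermost one
cuts off a disk $E\subset Q$ whose interior misses $P$. As $P$ is
$\partial$-incompressible, this edge also cuts off a disk
$E'\subset P$. Since $M$ is $\partial$-irreducible, the boundary of
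the disk $E\cup E'$ bounds a disk in $\partial M$. But this boundary
consists of an arc of $\partial P$ and an arc of $\partial Q$, a
contradiction. The same argument applies with $P$ and $Q$ exchanged.
\hfill$\Box$\vskip 5mm

Let $\beta_1,\ldots,\beta_q$ be the curves of $\partial Q$, in order
from one side of the separating slope $\beta$ to the other. Each meets
$\partial P$ in $n$ points. Collapsing each $\beta_i$ to a vertex
$v_i$ turns $Q$ into a sphere $\hat Q$, in which the edges form a
graph $\Gamma_Q$.

Orient $P$, and give $\partial P$ the boundary orientation. Because
$\beta$ separates and the intersection is minimal, a component of
$\partial P$ that meets $\partial Q$ crosses it in the periodic order
$$\beta_1,\beta_2,\ldots,\beta_q,\ \beta_q,\ldots,\beta_2,\beta_1,\ \ldots$$
Give the $2q$ points of each period the \emph{labels}
$1,2,\ldots,2q\in\mathbb Z/2q$, in this order. Thus a point of
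$\partial P\cap\beta_i$ has label $i$ or $2q+1-i$, according to the
direction of the crossing. We shall use three properties of the labels.

(L1) The label increases by 1 from each point to the next along
$\partial P$.

(L2) Points with equal labels lie on the same curve of $\partial Q$.

(L3) For $1\leq i\leq q$, exactly $n/2$ points have label $i$, and
they lie on $\beta_i$.

\section{Twisted pairs}

Two edges are \emph{parallel} in $P$ if, together with two arcs of
$\partial P$, they bound a rectangle in $P$. The same term is used in
$Q$. A \emph{twisted pair at $v_i$} is a pair of edges $e,e'$, parallel
in $P$ through a rectangle $R$, such that

(a) for some $j\neq i$, the corners of $R$ lie in cyclic order on
$\beta_i,\beta_j,\beta_i,\beta_j$;

(b) no edge in $R$ other than $e$ and $e'$ meets $\beta_i$.

\noindent By (a), both edges join $v_i$ to $v_j$, so they form a cycle
of length two in $\Gamma_Q$. See the left side of Figure 1.

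\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(112,33)
\put(10,6){\framebox(32,20){$R\subset P$}}
\put(5,28){$\beta_i$}\put(42,28){$\beta_j$}
\put(5,1){$\beta_j$}\put(42,1){$\beta_i$}
\put(6,15){$e$}\put(44,15){$e'$}
\put(70,6){\framebox(32,20){$R'\subset Q$}}
\put(65,28){$\beta_i$}\put(102,28){$\beta_i$}
\put(65,1){$\beta_j$}\put(102,1){$\beta_j$}
\put(66,15){$e$}\put(104,15){$e'$}
\end{picture}

Figure 1
\end{center}

{\bf Lemma 3.1.} \ Suppose that $n>-6\chi(P)$. If $\Gamma_Q$ has no
loop at $v_i$, then there is a twisted pair at $v_i$.

{\bf Proof.} \ As there is no loop at $v_i$, the points with label $i$
lie on $N=n/2$ different edges. We claim that two of these edges are
parallel in $P$. If not, cut $P$ along all $N$ of them. Each disk
piece then has at least three copies of edges in its boundary, by
Lemma 2.3 and because $\chi(P)<0$. There are $2N$ copies in all, and
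the other pieces have $\chi\leq 0$. So $\chi(P)+N\leq 2N/3$. This says
$n\leq-6\chi(P)$, contrary to the hypothesis.

Take a rectangle between two such parallel edges. By Lemma 2.3, every
edge in it runs from one of its two sides on $\partial P$ to the
other. List these edges in order as $e_0,\ldots,e_m$, and let $e_k$
have endpoints $a_k$ on the first side and $b_k$ on the second. The
oriented boundary $\partial P$ runs along the two sides in opposite
directions. By (L1), after reversing the numbering if necessary, there
are constants $r$ and $s$ such that $a_k$ has label $r+k$ and $b_k$
has label $s-k$. Hence
$$a_k \mbox{ and } b_l \mbox{ have the same label}
\quad\Longleftrightarrow\quad k+l\equiv s-r \pmod{2q}.\eqno(*)$$

The label $i$ occurs at an end of $e_0$ and at an end of $e_m$. If
these ends are on the same side, then $m\geq 2q$, and every label
occurs on the other side. In either case, the label $i$ occurs on both
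sides. We may therefore choose $k$ and $l$ such that $a_k$ and $b_l$
lie on $\beta_i$ and have the same label, with $|k-l|$ as small as
possible. Since there is no loop at $v_i$, we have $k\neq l$.

We check that $e_k,e_l$ is a twisted pair. By $(*)$, the points $a_l$
and $b_k$ also have the same label. By (L2) they lie on one curve
$\beta_j$, and $j\neq i$ because $e_k$ is not a loop. This gives (a).
Now let $h$ lie strictly between $k$ and $l$, and put $h'=k+l-h$. By
$(*)$, the points $a_h$ and $b_{h'}$ have the same label, and so do
$a_{h'}$ and $b_h$. Since $|h-h'|<|k-l|$, neither $a_h$ nor $b_h$ lies
on $\beta_i$. This gives (b). \hfill$\Box$\vskip 5mm

{\bf Lemma 3.2.} \ The edges of a twisted pair are not parallel in
$Q$.

{\bf Proof.} \ Let $e,e',R,i,j$ be as in the definition, and suppose
that $e$ and $e'$ are parallel through a rectangle $R'\subset Q$. By
Lemma 2.3, every edge in $R'$ joins $\beta_i$ to $\beta_j$. By (b),
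the only such edges in $R$ are $e$ and $e'$. Neither rectangle
contains a circle of $P\cap Q$, so $R\cap R'=e\cup e'$. By (a), the
sides of $R'$ on $\partial Q$ join diagonally opposite corners of $R$,
as in Figure 1. Hence $B=R\cup R'$ is a properly embedded M\"obius
band.

A simple manifold contains no such band, for the following standard
reason. If $\partial B$ bounded a disk in $\partial M$, then $M$ would
contain a projective plane, and the boundary of its neighborhood would
be a reducing sphere. So $\partial B$ is essential in $\partial M$. A
regular neighborhood $V$ of $B$ is a solid torus, whose frontier is an
annulus $A$ winding twice around $V$. The curves $\partial A$ are
parallel to $\partial B$, so $A$ is incompressible, and is therefore
$\partial$-parallel. The region of parallelism is not $V$, since $A$
winds twice around $V$. It is thus the rest of $M$. Then $M\cong V$,
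which is impossible as $g(F)\geq2$. \hfill$\Box$\vskip 5mm

\section{Proof of Theorem 1}

{\bf The proof of Theorem 2.} \ Suppose that $n>-6\chi(P)$. Call a
cycle of $\Gamma_Q$ \emph{short} if it is a loop or a twisted pair. By
Lemma 3.1, every vertex lies on a short cycle. Among the finitely many
disks in $\hat Q$ bounded by short cycles, choose $D$ minimal under
inclusion.

Suppose that a vertex $v$ lies in the interior of $D$, and let $C$ be
a short cycle through $v$. Every edge of $C$ has an endpoint at $v$,
and edges do not cross, so $C\subset D$. Then $C$ bounds a smaller
disk inside $D$, contrary to the choice of $D$.

So the interior of $D$ contains no vertex. If $\partial D$ is a loop,
that edge is inessential in $Q$, contradicting Lemma 2.3. If
$\partial D$ is a twisted pair, its edges are parallel in $Q$,
contradicting Lemma 3.2. \hfill$\Box$\vskip 5mm

{\bf The proof of Theorem 1.} \ By Lemma 2.1, we may assume that
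$M(\alpha)$ and $M(\beta)$ are both $\partial$-irreducible. Lemma 2.2
then gives essential planar surfaces $P$ and $Q$ with boundary slopes
$\alpha$ and $\beta$. If $P$ has $p$ boundary curves, Theorem 2 gives
$$p\,\Delta(\alpha,\beta)\leq -6\chi(P)=6p-12.$$
Hence $\Delta(\alpha,\beta)<6$. The distance is even because $\beta$
separates $F$, so $\Delta(\alpha,\beta)\leq4$. \hfill$\Box$

\end{document}
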